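# Metric big Ramsey degrees without the Carlson–Simpson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice, de Rancourt, Hubička and Konečný announced that $\ell_\infty$ and the Urysohn sphere have compact big Ramsey degrees, with an explicit description for $\ell_\infty$. Their approach rests on the Carlson–Simpson dual Ramsey theorem. We prove both results in full without using any Ramsey theorem. The combinatorial work is done by one short Baire category lemma.

## 1. Introduction

### The theorem

We recall the definitions of [1]. Let a monoid $M$ act on a metric space $Z$ by isometric embeddings. A *colouring* is a 1-Lipschitz map from $Z$ to a compactum, that is, a compact metric space. A colouring $\chi:Z\to K$ is

- *persistent* if $\chi(pZ)$ is dense in $K$ for every $p\in M$;
- *universal* if for every colouring $\psi:Z\to L$, every $p\in M$ and every $\varepsilon>0$, there are $q\in M$ and a 1-Lipschitz $f:K\to L$ such that $\psi$ is within $\varepsilon$ of $f\chi$ on $pqZ$;
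- a *big Ramsey colouring* if it is both.

A compactum $K$ is *universal* if for every colouring $\psi:Z\to L$ and every $\varepsilon>0$, there are $q\in M$, a colouring $\chi:Z\to K$ and a 1-Lipschitz $f:K\to L$ such that $\psi$ is within $\varepsilon$ of $f\chi$ on $qZ$. It is the *big Ramsey degree* of the action if, in addition, it is a 1-Lipschitz image of every universal compactum.

Fix $d\ge1$. Products carry the supremum metric, and maps act on tuples coordinatewise. Put
$$Q=[-1,1]^d,\qquad X=(S_{\ell_\infty})^d\subseteq Q^{\mathbb N}.$$
The weak-\* topology on $X$ is the product topology. On $X$ we consider only *definable* colourings. This may be read throughout as weak-\* Borel, or throughout as weak-\* Suslin-measurable.

Let $\mathcal K(K)$ be the compactum of nonempty closed subsets of a compactum $K$, with the Hausdorff metric $d_H$. A *pumpkin* is a compact set $P\subseteq\mathcal K(Q)$ of symmetric convex sets which is densely linearly ordered by inclusion, contains $\{0\}$, and has a member projecting onto $[-1,1]$ in every coordinate. The pumpkins form a subspace $\mathrm{Pum}_d$ of $\mathcal K(\mathcal K(Q))$. Writing $\operatorname{sc}$ for the symmetric convex hull, put
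$$C_{n+\theta}(x)=\operatorname{sc}\{x(0),\dots,x(n-1),\theta x(n)\}\qquad(n\in\mathbb N,\ 0\le\theta\le1),$$
$$\mathrm{PP}(x)=\{C_t(x):t\ge0\}\cup\Big\{\overline{\textstyle\bigcup_t C_t(x)}\Big\}.$$
Let $\mathrm{Emb}(\ell_\infty)$ be the monoid of all linear isometric self-embeddings of $\ell_\infty$. Let $\mathrm{Emb}(\mathbb S)$ be the monoid of all isometric self-embeddings of the Urysohn sphere $\mathbb S$.

**Theorem** (announced in [1]). *Let $d\ge1$.*

**(A)** *The map $\mathrm{PP}:X\to\mathrm{Pum}_d$ is a definable big Ramsey colouring for $\mathrm{Emb}(\ell_\infty)\curvearrowright X$, and $\mathrm{Pum}_d$ is the definable big Ramsey degree of this action.*

**(B)** *The action $\mathrm{Emb}(\mathbb S)\curvearrowright\mathbb S^d$ admits a big Ramsey colouring and has a compact big Ramsey degree.*

### Previous work

For $d=1$, part (B) follows from the oscillation stability of $\mathbb S$. This was proved by a direct combinatorial argument of Nguyen Van Thé and Sauer [7], building on work of Lopez-Abad and Nguyen Van Thé [6].

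For general $d$, the extended abstract [1] outlines proofs of both parts from the Carlson–Simpson theorem [4]. For (A) it also uses an analysis of the isometric copies of $\ell_\infty$ in itself. The same authors prove oscillation stability of both spaces in detail in [2], again from the Carlson–Simpson theorem, and defer the general case to a forthcoming paper. I know of no other proof for $d\ge2$.

### What is new

The Carlson–Simpson theorem is removed, and no other partition theorem is cited in its place.

An exact partition theorem for words must find one extension that is good for many words at once. This is the role of the Hales–Jewett theorem in proofs of the Carlson–Simpson theorem. For a Lipschitz colouring, we can instead give each word its own nearby *shadow*. If each new letter is close to an old one, a shadow can postpone using the new letter while the other words are attended to. The words can therefore be treated one at a time, and Baire category suffices (Lemma 1).

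Both parts of the theorem then follow from a single estimate (Proposition 3) and compactness (Lemma 4).

Some ingredients are borrowed. The sequence space in Section 4 is a variant of the one in [2], with a shorter verification. Embeddings that slow down the growth of a sequence appear for $d=1$ in [2]. The notion of largeness in Lemma 1 is in the tradition of the Banach–Mazur game and of indivisibility proofs such as [7]. As in [1], part (B) is an existence statement.

### Standard facts and notation

Besides the Baire category and Arzelà–Ascoli theorems, we use these classical facts.

- Definable maps are closed under pairing and under precomposition with continuous maps. On a Polish space they are Baire measurable [5, §29].
- A 1-Lipschitz surjection of a compactum onto itself is an isometry [3, Theorem 1.6.15].
- Every separable metric space of diameter at most 1 embeds isometrically in $\mathbb S$.

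We write $A^\delta$ for the closed $\delta$-neighbourhood of $A$, and we use $d_H$ for non-closed sets too. If $(c_n)$ is dense in a compactum $K$, then
$$\lambda(C)=-\sum_n2^{-n}\operatorname{dist}(c_n,C)$$
is continuous on $\mathcal K(K)$ and strictly increasing with respect to inclusion.

## 2. Slow sequences

For a sequence $x$ in a metric space, put $x[n]=\{x(0),\dots,x(n)\}$. Call $x$ *$\varepsilon$-slow* if $x(n+1)\in x[n]^\varepsilon$ for all $n$. The *history* of $x$ is
$$H(x)=\{x[n]:n\in\mathbb N\}.$$
It records the values of $x$ in their order of first appearance. Clearly $d_H(H(x),H(y))\le\|x-y\|$ for $x,y\in X$.

A surjection $r:\mathbb N\to\mathbb N$ is *rigid* if its values first appear in increasing order. Rigid surjections are closed under composition. For such $r$, the map $x\mapsto x\circ r$ on $X$ is isometric and weak-\* continuous, and it preserves histories.

**Lemma 1.** *Let $x\in X$ be $\varepsilon$-slow with finite range, and let $Y=\{y\in X:H(y)=H(x)\}$. For every definable colouring $\psi:X\to L$ there is a rigid surjection $r$ with $\operatorname{diam}\psi(Y\circ r)\le3\varepsilon$.*

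*Proof.* Let $z_0,\dots,z_m$ be the values of $x$ in order of first appearance. Put $F_j=\{z_0,\dots,z_{\min(j,m)}\}$ for all $j\in\mathbb N$, and $F=F_m$. Thus $F_{j+1}\subseteq F_j^\varepsilon$.

For a finite word $u$ over $F$, let $[u]\subseteq F^{\mathbb N}$ be the set of sequences beginning with $u$. A *$j$-extension* of $u$ is obtained by appending a finite, possibly empty, word over $F_j$.

The set $X\cap F^{\mathbb N}$ is open and dense in $F^{\mathbb N}$. Pulling back a finite open cover of $L$, we write it as the union of a finite family $\mathcal A$ of sets with the Baire property, each with $\operatorname{diam}\psi(A)\le\varepsilon$. It suffices to find $A\in\mathcal A$ and $r$ such that every $y\circ r$, for $y\in Y$, is within $\varepsilon$ of a member of $A$.

*Step 1: choosing $A$.* For $A\in\mathcal A$, define sets of words $W_m(A),\dots,W_0(A)$ by downward recursion:

- $u\in W_m(A)$ if $A$ is comeagre in $[u]$;
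- for $j<m$, $u\in W_j(A)$ if every $j$-extension of $u$ has a $(j+1)$-extension in $W_{j+1}(A)$.

We claim that, for each $j\le m$, every word has a $j$-extension in $\bigcup_{A\in\mathcal A}W_j(A)$.

For $j=m$, some $A$ is nonmeagre in the given cylinder, and hence comeagre in a smaller one. Now suppose that the claim holds for $j+1$ but fails for $j$ at a word $u$. Starting from $u$, go through the sets $A\in\mathcal A$ in turn. The current word is not in $W_j(A)$, so we can replace it by a $j$-extension that has no $(j+1)$-extension in $W_{j+1}(A)$. This property survives further $j$-extensions, since $F_j\subseteq F_{j+1}$. The final word contradicts the claim for $j+1$. This proves the claim.

Fix $A$ and a nonempty word $z_0\cdots z_0\in W_0(A)$. Put $W_j=W_j(A)$ for $j\le m$. The set $A$ is comeagre in $U=\bigcup_{u\in W_m}[u]$, so there are dense open sets $O_j\subseteq F^{\mathbb N}$, for $j>m$, with $U\cap\bigcap_{j>m}O_j\subseteq A$. Put $W_j=\{u:[u]\subseteq O_j\}$ for $j>m$. We now have:

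(i) each $W_j$ is closed under $j$-extensions;

(ii) every word in $W_j$ has a $(j+1)$-extension in $W_{j+1}$;

(iii) a sequence with a prefix in every $W_j$ belongs to $A$.

*Step 2: constructing $r$.* A *node* is a nonempty finite prefix of a member of $Y$. A node whose set of letters is $F_j$, with $j<m$, has *level* $j$. A node containing $z_m$ has level $m+i$, where $i$ is the number of positions after the first $z_m$. Thus a node of level $j$ always has exactly the letters $F_j$. Along any $y\in Y$, the levels start at 0, increase in steps of 0 or 1, and are unbounded.

We build $r$ in stages. After stage $n$ we will have a prefix $R$ of $r$, which is a word over $\{0,\dots,n\}$. Each node $\sigma$ of length $n+1$ will have a *shadow* $u_\sigma\in W_{\operatorname{level}(\sigma)}$. The shadow has the same length as $R$ and is letterwise within $\varepsilon$ of $\sigma\circ R$.

At stage 0, give the only node the shadow $z_0\cdots z_0\in W_0$, and let $R=0\cdots0$ have the same length.

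At stage $n\ge1$, each node of length $n+1$ first inherits the shadow of its parent, that is, its prefix of length $n$. Declare the node *waiting* if its level exceeds that of its parent. To *play* a word $s$ over $\{0,\dots,n\}$ means to do the following:

- append $s$ to $R$;
- for each node $\sigma$ that is not waiting, append $\sigma\circ s$ to $u_\sigma$;
- for each waiting node $\sigma$, of level $j$ say, append to $u_\sigma$ a word over $F_{j-1}$ that is letterwise within $\varepsilon$ of $\sigma\circ s$.

The last operation is possible because $F_j\subseteq F_{j-1}^\varepsilon$. Playing keeps each $u_\sigma$ within $\varepsilon$ of $\sigma\circ R$. By (i), it keeps the shadow of a node of level $j$ in $W_{j-1}$ if the node is waiting, and in $W_j$ otherwise.

First play the one-letter word $n$. Then treat the finitely many waiting nodes one at a time. If $\sigma$ is waiting and has level $j$, then (ii) gives a word $v$ over $F_j$ with $u_\sigma v\in W_j$. Every letter of $F_j$ occurs in $\sigma$, so $v=\sigma\circ s$ for some $s$. Declare $\sigma$ no longer waiting and play $s$. This puts its shadow in $W_j$. The stage ends when no node is waiting.

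The words $R$ converge to a rigid surjection $r$. For $y\in Y$, the shadows of the prefixes of $y$ converge to a sequence within $\varepsilon$ of $y\circ r$. This sequence has a prefix in every $W_j$, so it belongs to $A$ by (iii). ∎

Next we compare different histories.

**Lemma 2.** *If $x,y\in X$ have finite range, there are $x',y'\in X$ with $H(x')=H(x)$, $H(y')=H(y)$ and $\|x'-y'\|\le\delta:=d_H(H(x),H(y))$.*

*Proof.* List the values of $x$ and $y$ in order of first appearance as $a_1,\dots,a_k$ and $b_1,\dots,b_l$. Put $A_i=\{a_1,\dots,a_i\}$ and $B_j=\{b_1,\dots,b_j\}$. For $i\ge1$ there is $j'$ with $d_H(A_i,B_{j'})\le\delta$. Comparing $j'$ with $j$ gives
$$A_i\subseteq B_j^\delta\quad\text{or}\quad B_j\subseteq A_i^\delta\qquad(i,j\ge1).$$
Also $A_k\subseteq B_l^\delta$ and $B_l\subseteq A_k^\delta$.

We build a list of pairs of points at distance at most $\delta$. Suppose that its first coordinates so far form $A_i$ and its second coordinates form $B_j$, starting from $i=j=0$. If $i<k$ and $j<l$, the dichotomy for $(i+1,j+1)$ lets us append either $(a_{i+1},b)$ with $b\in B_{j+1}$, or $(a,b_{j+1})$ with $a\in A_{i+1}$. If only one of $i<k$ and $j<l$ holds, the last two inclusions provide a partner for the next new value. When $(i,j)=(k,l)$, repeat the last pair forever. The two coordinates of the list are $x'$ and $y'$. ∎

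**Proposition 3.** *For every definable colouring $\psi$ of $X$ and every $\varepsilon>0$, there is a rigid surjection $r$ such that, for all $\varepsilon$-slow $x,y\in X$,*
$$\operatorname{dist}(\psi(x\circ r),\psi(y\circ r))\le d_H(H(x),H(y))+22\varepsilon.$$

*Proof.* Fix an integer $N\ge1/\varepsilon$. Given an $\varepsilon$-slow $x\in X$, round all its real entries away from zero to multiples of $1/N$. The result $\bar x\in X$ is $3\varepsilon$-slow and within $\varepsilon$ of $x$.

Only finitely many classes $Y=\{y:H(y)=H(\bar x)\}$ arise in this way. Applying Lemma 1 to them successively gives one $r$ with $\operatorname{diam}\psi(Y\circ r)\le9\varepsilon$ for all of them. Indeed, given the current $r$, apply the lemma to the next class and the colouring $y\mapsto\psi(y\circ r)$, obtaining $r'$, and replace $r$ by $r'\circ r$. The earlier bounds survive because $Y\circ r'\subseteq Y$ for every class $Y$.

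Now let $x,y$ be $\varepsilon$-slow, and apply Lemma 2 to $\bar x,\bar y$ to get $x',y'$. Along the list $x,\bar x,x',y',\bar y,y$, the value of $\psi(\,\cdot\circ r)$ changes successively by at most
$$\varepsilon,\quad9\varepsilon,\quad d_H(H(x),H(y))+2\varepsilon,\quad9\varepsilon,\quad\varepsilon.$$
Adding these gives the result. ∎

## 3. Dominant colourings

Consider any action $M\curvearrowright Z$, with colourings understood to be definable when $Z=X$. Call a colouring $\chi:Z\to K$ *dominant* if for every colouring $\psi$, every $p\in M$ and every $\varepsilon>0$, there is $q\in M$ with
$$\operatorname{dist}(\psi(pqx),\psi(pqy))\le\operatorname{dist}(\chi(x),\chi(y))+\varepsilon\qquad(x,y\in Z).\tag{1}$$

**Lemma 4.**

(a) *A dominant persistent colouring $\chi:Z\to K$ is a big Ramsey colouring, and $K$ is the big Ramsey degree.*

(b) *If there is a dominant colouring, there is a dominant persistent one.*

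*Proof.* Let $\chi$ be dominant. We may assume that $\chi(Z)$ is dense in $K$. We first show:

(∗) For every colouring $\psi:Z\to L$ and every $p\in M$, there are $q_n\in M$ and a 1-Lipschitz $f:K\to L$ with $\psi pq_n\to f\chi$ uniformly.

Take $q_n$ satisfying (1) with $\varepsilon=1/n$. Pass to a subsequence along which $\psi pq_n$ converges at each point of a countable set $D$ with $\chi(D)$ dense in $K$. For each $\eta>0$, some finite subset of $D$ has $\eta$-dense image in $K$. Hence (1) shows that the subsequence is uniformly Cauchy. By (1) again, its limit is $f\chi$ for a 1-Lipschitz map $f$ on $\chi(Z)$, and $f$ extends to $K$. This proves (∗).

(a) Given $\psi$ and $p$, apply (∗) to the colouring $(\psi,\chi):Z\to L\times K$. We obtain
$$\psi pq_n\to f\chi,\qquad\chi pq_n\to g\chi$$
uniformly, with $f$ and $g$ both 1-Lipschitz. By persistence, each $\chi pq_n$ has dense range. So $g:K\to K$ is onto, and hence an isometry. Both $\psi pq_n$ and $fg^{-1}\chi pq_n$ therefore converge uniformly to $f\chi$. Thus the 1-Lipschitz map $fg^{-1}$ witnesses that $\chi$ is universal.

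In particular, $K$ is a universal compactum. Let $K'$ be another, and apply its defining property to $\chi$ with $\varepsilon=1/n$. By persistence, this gives 1-Lipschitz maps $K'\to K$ with $1/n$-dense ranges. A subsequence converges uniformly to a 1-Lipschitz surjection.

(b) Let $\mathcal O$ be the uniform closure of $\{\chi p:p\in M\}$. It is closed under precomposition with elements of $M$. The set $G$ of 1-Lipschitz maps $g:K\to K$ with $g\chi\in\mathcal O$ is compact and contains the identity. Choose $g\in G$ minimising $\lambda(g(K))$, and consider $\chi'=g\chi:Z\to g(K)$.

If $q$ satisfies (1), choose $q'$ with $\chi q'$ uniformly within $\varepsilon$ of $\chi'$. Then $qq'$ satisfies (1) for $\chi'$, with error $3\varepsilon$. So $\chi'$ is dominant.

Given $p\in M$, use (∗) to get $\chi pq_n\to h\chi$. Then $\chi'pq_n\to gh\chi$, so $gh\in G$. Since $gh(K)\subseteq g(K)$, minimality gives $gh(K)=g(K)$. The closure of $\chi'(pZ)$ contains $gh\chi(Z)$, which is dense in $g(K)$. So $\chi'$ is persistent. ∎

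## 4. The Urysohn sphere: proof of (B)

By Lemma 4, it suffices to find a dominant colouring of $\mathbb S^d$.

**From sequences to points.** On $T=\{u\in[0,1]^{\mathbb N}:\inf u=0\}$ put
$$m_n(u,v)=\max_{k\le n}|u(k)-v(k)|,\qquad\rho_n(u,v)=\max\{m_n(u,v),\,u(n)+v(n)\},$$
and let $\rho=\min\{1,\inf_n\rho_n\}$. Clearly
$$\rho_n(u,w)\le\rho_n(u,v)+m_n(v,w).\tag{2}$$
Since $m_n\le\rho_{n'}$ for $n\le n'$, inequality (2) and symmetry give
$$\rho_{\min(n,n')}(u,w)\le\rho_n(u,v)+\rho_{n'}(v,w)$$
for all $n,n'$. So $\rho$ satisfies the triangle inequality.

Taking $v=u$ in (2) gives $\rho(u,w)\le2u(n)+m_n(u,w)$. As $\inf u=0$, this shows that $\rho(u,w)\le\|u-w\|$, so $\rho$ is a pseudometric. It also shows that the identity map from $T$ with the product topology to $(T,\rho)$ is continuous. In particular, $(T,\rho)$ is separable.

Embedding the metric quotient of $(T,\rho)$ in $\mathbb S$, we get a map $\iota:T\to\mathbb S$ with $\operatorname{dist}(\iota u,\iota v)=\rho(u,v)$. The map
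$$\pi:S_{\ell_\infty}\to\mathbb S,\qquad\pi(v)=\iota(1-|v|),$$
is 1-Lipschitz and weak-\* continuous.

**From points to sequences.** Let $(s_n)_{n\ge1}$ be dense in $\mathbb S$. Put $f_0=1$ and $f_n=\operatorname{dist}(\cdot,s_n)$ for $n\ge1$. Interpolate affinely to define $f_t:\mathbb S\to[0,1]$ for all real $t\ge0$. Then $t\mapsto f_t(a)$ is 1-Lipschitz, and
$$|f_t(a)-f_t(b)|\le\operatorname{dist}(a,b)\le f_t(a)+f_t(b).\tag{3}$$
For an integer $N\ge1$, define $\kappa_N:\mathbb S\to S_{\ell_\infty}$ by $\kappa_N(a)(k)=1-f_{k/N}(a)$.

For every rigid surjection $r$, the map
$$q_{N,r}(a)=\pi(\kappa_N(a)\circ r)$$
belongs to $\mathrm{Emb}(\mathbb S)$. Indeed, put $u(k)=f_{r(k)/N}(a)$ and $v(k)=f_{r(k)/N}(b)$. By (3),
$$\rho_n(u,v)=u(n)+v(n)\ge\operatorname{dist}(a,b).$$
The infimum over $n$ equals $\operatorname{dist}(a,b)$, because $r$ is onto and $(s_n)$ is dense.

**The colouring.** For $a\in\mathbb S^d$, let $\gamma_a(t)=(1-f_t(a_i))_{i\le d}\in Q$, and put
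$$\chi(a)=\overline{\{\gamma_a([0,t]):t\ge0\}}\in\mathcal K(\mathcal K(Q)).$$
By (3), $\chi$ is a colouring. For $\varepsilon=1/N$, the sequence $\kappa_Na=(\gamma_a(k/N))_k$ is $\varepsilon$-slow, and $d_H(H(\kappa_Na),\chi(a))\le\varepsilon$.

Let $\psi$ be a colouring of $\mathbb S^d$ and let $p\in\mathrm{Emb}(\mathbb S)$. Apply Proposition 3 to the weak-\* continuous colouring $\psi p\pi$ of $X$. For the resulting $r$, the embedding $q=q_{N,r}$ satisfies
$$\operatorname{dist}(\psi(pqa),\psi(pqb))\le d_H(\chi(a),\chi(b))+24\varepsilon.$$
So $\chi$ is dominant, and (B) follows. ∎

For $d=1$, the colouring $\chi$ has the constant value $\{[0,\theta]:0\le\theta\le1\}$. Its dominance is then the Nguyen Van Thé–Sauer theorem for Lipschitz maps.

## 5. The space $\ell_\infty$: proof of (A)

By Lemma 4(a), it suffices to show that $\mathrm{PP}$ is a definable colouring that is dominant and persistent.

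### PP is a definable colouring

The function $\lambda$ maps any compact chain in $\mathcal K(Q)$ onto a compact subset of $\mathbb R$ by an order-preserving homeomorphism. Such a chain is therefore densely ordered if and only if it is connected, and every pumpkin is an increasing arc. Being a chain, being connected, and the other conditions defining a pumpkin all pass to Hausdorff limits. So $\mathrm{Pum}_d$ is compact.

For $x\in X$, the path $t\mapsto C_t(x)$ is increasing and 1-Lipschitz, and $\mathrm{PP}(x)$ is the closure of its range. The largest member of $\mathrm{PP}(x)$ projects onto $[-1,1]$ in each coordinate, since $x$ is a tuple of unit vectors. Thus $\mathrm{PP}(x)$ is a pumpkin.

Each $C_t$ is 1-Lipschitz in $x$, and hence so is $\mathrm{PP}$. Finally, $\mathrm{PP}$ is weak-\* Borel, being the pointwise limit of the weak-\* continuous maps $x\mapsto\{C_t(x):t\le n\}$.

### Two preliminaries

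*Tracing a chain.* Let $\{0\}=D_0\subseteq D_1\subseteq\cdots$ be a finite or infinite sequence of compact sets in a normed space, with $d_H(D_j,D_{j+1})\le\varepsilon$. Choose a finite $\varepsilon$-net in each $D_j$, and list these nets one after another as $z=(z_0,z_1,\dots)$. Put $E_k=D_j$ if $z_k$ was listed as part of the $j$th net. The net of $D_{j-1}$ is $2\varepsilon$-dense in $D_j$, so
$$z\text{ is }2\varepsilon\text{-slow},\qquad z[k]\subseteq E_k\subseteq z[k]^{2\varepsilon}.\tag{4}$$
We say that $z$ *traces* $(D_j)$. Each net may be required to contain finitely many prescribed points of $D_j$.

*The matrix of an embedding.* Let $e_k$ denote the unit coordinate vectors. For $p\in\mathrm{Emb}(\ell_\infty)$ put $a(n,k)=(pe_k)(n)$. Applying $p$ to finitely supported vectors of signs gives
$$\sum_k|a(n,k)|\le1,\qquad\sup_n|a(n,k)|=1.\tag{5}$$

### PP is dominant

Fix a definable colouring $\psi$, an embedding $p$, and $\varepsilon=1/N$.

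First we make $p$ weak-\* continuous on a subcopy, by Whitley's classical argument [8]. The functional
$$\varphi_n(v)=(pv)(n)-\sum_ka(n,k)v(k)$$
has norm at most 2 and vanishes on finitely supported vectors. Take an uncountable family of infinite subsets of $\mathbb N$ with pairwise finite intersections. For distinct members $I_1,\dots,I_l$ we have
$$\sum_i\big\|\varphi_n|_{\ell_\infty(I_i)}\big\|\le2,$$
since deleting finite sets makes the $I_i$ disjoint without changing these norms. Thus each $\varphi_n$ is nonzero on $\ell_\infty(I)$ for only countably many members $I$. Choose $I$ such that all $\varphi_n$ vanish on $\ell_\infty(I)$, and let $q_0:\ell_\infty\to\ell_\infty(I)$ be the natural isometry. Each coordinate of $pq_0$ is given by an element of $\ell_1$. So $pq_0$ is weak-\* continuous, and $\psi pq_0$ is definable.

Now regard $e=(e_n)$ as a sequence in $\ell_1$, and define $C_t(e)$ by the same formula as before. Trace the sets $D_j=C_{j/N}(e)$ by a sequence $(\mu_k)$ containing every $e_n$. Then
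$$\kappa(v)=(\langle\mu_k,v\rangle)_k$$
defines an element $\kappa$ of $\mathrm{Emb}(\ell_\infty)$.

For $x\in X$, the linear contraction $\mu\mapsto\sum_n\mu(n)x(n)$ sends $D_j$ onto $C_{j/N}(x)$ and sends $\mu_k$ to $(\kappa x)(k)$. By (4), the sequence $\kappa x$ is therefore $2\varepsilon$-slow, and
$$d_H(H(\kappa x),\mathrm{PP}(x))\le3\varepsilon.$$

Apply Proposition 3 to $\psi pq_0$, with $2\varepsilon$ in place of $\varepsilon$, to obtain $r$. The embedding $q(v)=q_0(\kappa(v)\circ r)$ satisfies
$$\operatorname{dist}(\psi(pqx),\psi(pqy))\le d_H(\mathrm{PP}(x),\mathrm{PP}(y))+50\varepsilon\qquad(x,y\in X).$$
So $\mathrm{PP}$ is dominant.

### PP is persistent

This is a gliding hump argument. Fix an embedding $p$, a pumpkin $P$, and $0<\varepsilon<1$. Subdivide the arc $P$ into finitely many subarcs of diameter at most $\varepsilon$, and trace their endpoints. We obtain points $0=z_0,z_1,\dots,z_m$ and members
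$$\{0\}=E_0\subseteq\dots\subseteq E_m=\max P$$
of $P$ satisfying (4). The $E_j$ are $\varepsilon$-dense in $P$, and $d_H(E_{j-1},E_j)\le\varepsilon$. We arrange that, for each $i\le d$, some $z_j$ has $i$th coordinate 1.

Using (5), choose $k_1<\dots<k_m$ and $0=n_0<n_1<\dots<n_m$, in the order $k_1,n_1,k_2,n_2,\dots$, so that
$$|a(n,k_j)|\le\varepsilon/m\ \text{ for all }n<n_{j-1},\qquad|a(n,k_j)|\ge1-\varepsilon\ \text{ for some }n<n_j.$$
Define $x\in X$ by $x(k_j)=z_j$, and $x(k)=0$ elsewhere. Then $y=px$ satisfies
$$y(n)=\sum_{j=1}^ma(n,k_j)z_j.$$
Since each $E_j$ is symmetric and convex, (5) and our choices give three facts:

- $y(n)\in E_m$ for all $n$;
- $y(n)\in E_j^\varepsilon$ for all $n<n_j$;
- for $j\ge1$, the point $z_j$ is within $2\varepsilon$ of $y(n)$ or $-y(n)$ for some $n<n_j$.

Together with (4), the last two facts yield
$$C_{n_j}(y)\subseteq E_j^\varepsilon,\qquad E_j\subseteq C_{n_j}(y)^{4\varepsilon}\qquad(0\le j\le m).$$
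Since $C_t(y)$ increases with $t$, it follows that $d_H(C_t(y),E_j)\le5\varepsilon$ for $n_{j-1}\le t\le n_j$. Using the first fact as well, $d_H(C_t(y),E_m)\le4\varepsilon$ for $t\ge n_m$. As the $E_j$ are $\varepsilon$-dense in $P$, we conclude that
$$d_H(\mathrm{PP}(px),P)\le5\varepsilon.$$
So $\mathrm{PP}$ is persistent, and (A) follows. ∎
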